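\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\shred}{\mathcal{S}}
\newcommand{\Du}{\mathbf{D}^{\mathrm u}}
\newcommand{\Dd}{\mathbf{D}^{\mathrm d}}
\newcommand{\Ds}{\mathbf{D}^{\ast}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tth}{\mathtt{h}}
\newcommand{\ttb}{\mathtt{b}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sw}{sw}

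\title{Stable shredded spheres without bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"ornberg, Curien and Stef\'ansson proved that causal random maps with large faces converge to the stable shredded spheres. The heart of their theorem is the equality of two metrics built from a stable L\'evy excursion: the gluing of the trees below and above its graph, and the least vertical variation of a path avoiding its jumps. We give a short proof of this equality and of the convergence. It rests on the fact that a function of bounded variation makes only $o(1/\eps)$ turns of size $\eps$. Thanks to it, a single union bound replaces the bi-Lipschitz estimate and the bootstrap of the original argument, and the only estimate needed on the L\'evy process is a gambler's ruin inequality.
\end{abstract}

\section{Introduction}

\subsection{Causal maps with large faces}

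Uniform random planar maps converge after rescaling to the Brownian map \cite{LG,Mi}, and maps with large faces converge to the stable carpets and gaskets \cite{CMR}. The \emph{causal} maps of Ambj\o rn and Loll \cite{AL} are built from horizontal layers and behave differently. In the triangular case the layers collapse in the limit \cite{CHN}. Bj\"ornberg, Curien and Stef\'ansson \cite{BCS} discovered that large faces prevent this collapse. Let us recall their model, which is based on that of Di Francesco and Guitter \cite{DG}.

On the cylinder $(\R/\Z)\times\R_+$, the circles of integer height are called \emph{time-slices}. A \emph{hard multimer configuration} is a finite family of disjoint vertical segments, the \emph{multimers}, with endpoints on time-slices. Segments of length zero are allowed. The heights covered must form an interval containing $0$, and one endpoint at height $0$ is the root. The multimers and the time-slices they meet form a planar map. The associated \emph{causal map} has a vertex in each face of this map, including the bottom and top faces, and an edge across each horizontal edge.

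Fix $\alpha\in(1,2)$ and a probability measure $\mu$ on $\{-1,0,1,\dots\}$ such that
\begin{equation}\label{eq:mu}
\sum_k k\mu_k=0,\qquad \mu([k,\infty))\sim|\Gamma(1-\alpha)|^{-1}k^{-\alpha}\quad\text{as }k\to\infty .
\end{equation}
Give a multimer of length $k$ the weight $\mu_k(\mu_{-1})^k$, and pick a configuration with $n$ vertices with probability proportional to the product of the weights. Throughout, $n$ ranges over the integers for which this is possible. We write $G_n$ for the resulting causal map, equipped with its graph distance.

\begin{theorem}[{\cite[Theorem 1.1]{BCS}}]\label{thm:conv}
Under \eqref{eq:mu}, the spaces $n^{-1/\alpha}\cdot G_n$ converge in distribution, for the Gromov--Hausdorff topology, to the random compact metric space $\shred_\alpha$ defined below.
\end{theorem}

\subsection{Two descriptions of the limiting metric}

Let $X$ be the stable L\'evy process with no negative jumps such that $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$, and let $\ce$ be its normalized excursion. For $0\le s\le t\le1$ put
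\begin{align*}
\Du(s,t)&=\ce(s)+\ce(t)-2\inf_{[s,t]}\ce,\\
\Dd(s,t)&=2\min\Big\{\sup_{[s,t]}\ce,\ \sup_{[0,s]\cup[t,1]}\ce\Big\}-\ce(s)-\ce(t),
\end{align*}
and extend by symmetry. These pseudo-distances code the trees lying below and above the graph of $\ce$. Let $\Ds$ be the largest pseudo-distance bounded by both. The \emph{stable shredded sphere} $\shred_\alpha$ is the quotient $[0,1]/\{\Ds=0\}$ with the metric $\Ds$.

For the second description, attach to each jump time $u$ the \emph{slit} $\{u\}\times[\ce(u-),\ce(u)]$. A continuous path on the cylinder \emph{crosses} this slit if it stays in $\{u\}\times(\ce(u-),\ce(u))$ during some time interval $[g,d]$, visits one side of the slit at times arbitrarily close to $g$, and visits the other side at times arbitrarily close to $d$. Let $\bV(s,t)$ be the infimum of the total variation of the height, over all paths from $(s,\ce(s))$ to $(t,\ce(t))$ that cross no slit.

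\begin{theorem}[{\cite[Theorem 3.1]{BCS}}]\label{thm:VD}
Almost surely, $\bV=\Ds$ on $[0,1]^2$.
\end{theorem}

The difficulty in both theorems is the inequality $\Ds\le\bV$, which fails for some deterministic functions \cite[Remark 3.2]{BCS}. The proof in \cite{BCS}, the only one we know of, explores a $\bV$-geodesic at scale $\eps$ and records in a word whether it passes above or below certain slits. There are too many words for a direct union bound, so that proof has two stages. First, the exact law of the undershoot of $X$ and a small-ball estimate for stable subordinators yield $\Ds\le C\,\bV$. Then a second geometric estimate feeds a bootstrap, of the kind introduced by Gwynne and Miller \cite{GM}, which brings $C$ down to $1$.

Our observation is that the exploration can be arranged so that there are few words in the first place. We only look at slits that extend by at least $\eps$ \emph{on both sides} of the current height. A change of letter then forces the path to make a turn of size $\eps$, and a path of finite variation makes only $o(1/\eps)$ such turns. The relevant words of length of order $1/\eps$ thus have zero entropy, and any exponential bound for a fixed word is enough. This gives the constant $1$ at once, for every path. We need no geodesics, no explicit laws and no bootstrap.

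Several ingredients are due to \cite{BCS}: trapping the discrete distances between $\bV$ and $\Ds$, exploring by first passages along a word, playing heavy tails against the number of words, and transferring results from $X$ to $\ce$. The bound on turns (Lemma~\ref{lem:turns}) is elementary and we claim no novelty for it. It is a form of the convergence of the truncated variation to the total variation, see \cite{Lo}. What is new is the two-sided exploration, together with the use of this bound to remove the entropy. We use no lemma of \cite{BCS}, and we do not revisit the further properties of $\shred_\alpha$ established there.

\section{The coding walk and bounds on distances}

This section contains the soft part of the argument, which reduces both theorems to one inequality about $\ce$.

\subsection{The walk and its scaling limit}

We use the standard coding of multimers by walks \cite{DG}. Let $W_0=0,W_1,\dots,W_{n+1}$ be a path with steps in $\{-1,0,1,\dots\}$ that first hits $-1$ at time $n+1$. On a cylinder of circumference $n+1$, draw the multimer $\{i\}\times[W_{i-1},W_i]$ whenever $W_i\ge W_{i-1}$, and take the lowest point of the first one as the root. This is a bijection onto the configurations with $n$ vertices. To invert it, link the lowest point of every other multimer to the first vertex on its left, and follow the contour of the resulting tree. Apart from the last step, each multimer of length $k$ accounts for one step $k$ and for $k$ steps $-1$. Hence $G_n$ is coded by a $\mu$-random walk conditioned to first hit $-1$ at time $n+1$.

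Besides textbook properties of L\'evy processes, we quote two classical facts.
\begin{itemize}
\item[(A)] Under \eqref{eq:mu}, the conditioned walk $(n^{-1/\alpha}W_{\lfloor(n+1)t\rfloor})_{0\le t\le1}$ converges in distribution to $\ce$ for the Skorokhod topology \cite[Section 4]{Du}.\footnote{As is customary, \cite{Du} assumes aperiodicity, which is also what makes $G_n$ defined for all large $n$. If the steps lie in $-1+h\Z$ with $h>1$ maximal, then $n$ runs over multiples of $h$ and the same proof applies, since $h$ cancels from the ratio of local limit estimates giving the density of the bridge. Nothing else below depends on $h$.}
\item[(B)] Let $B$ be the bridge of $X$ from $0$ to $0$ of duration $1$, extended periodically to $\R$. For fixed $q$, the process $B(q+\cdot)-B(q)$ has the law of $B$. For $r<1$, the law of $B$ on $[0,r]$ is absolutely continuous with respect to that of $X$. If $q$ is instead the time of the minimum of $B$, then $B(q+\cdot)-B(q)$ on $[0,1]$ has the law of $\ce$. See \cite[Chapter VIII]{Be} and \cite{Ch}.
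\end{itemize}

From now on we discard the last step of $W$ and extend $(W_0,\dots,W_n)$ to $\Z$ with period $n+1$. We also extend $\ce$ to $\R$ with period $1$, and read the arguments of $\Ds$ and $\bV$ modulo $1$. By (A) and Skorokhod's representation theorem, we may assume that there are increasing homeomorphisms $\lambda_n$ of $\R$, with $\lambda_n(0)=0$ and $\lambda_n(t+1)=\lambda_n(t)+1$, such that almost surely
\begin{equation}\label{eq:unif}
x_n(t):=n^{-1/\alpha}W_{i_n(t)}\longrightarrow\ce(t)\quad\text{uniformly in }t,\qquad\text{where } i_n(t)=\lfloor(n+1)\lambda_n(t)\rfloor .
\end{equation}

The graph $G_n$ is easily read from $W$. For $i\in\Z$ and $0\le j\le 1+\max W$, let $\langle i,j\rangle$ be the vertex in the face containing the point $(i+\frac12,j-\frac12)$. The edges join $\langle i,j\rangle$ to $\langle i,j+1\rangle$. The equalities between these symbols are generated by periodicity in $i$ and by the rule
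\begin{equation}\label{eq:rule}
\langle i-1,j\rangle=\langle i,j\rangle\qquad\text{if } j\le W_{i-1}\text{ or } j>W_i .
\end{equation}
Put $v_i=\langle i,W_i\rangle$. Every vertex but the top one is of this form. Indeed, the bottom vertex is $v_0$. In any other face, at level $j$ say, start just to the right of a multimer, where $W\ge j$, and move right until $W$ equals $j$. We set
\[
D_n(s,t)=n^{-1/\alpha}\,d_{G_n}(v_{i_n(s)},v_{i_n(t)}).
\]

\subsection{An upper bound from the two trees}

For a c\`adl\`ag function $x$ and $a\le b$, define
\[
\rho_x(a,b)=\min\Big\{x(a)+x(b)-2\inf_{[a,b]}x,\ \ 2\sup_{[a,b]}x-x(a)-x(b)\Big\}.
\]
Since $\ce\ge0=\ce(1)$, for $0\le s<t<1$ the minimum of $\Du(s,t)$ and $\Dd(s,t)$ equals the minimum of $\rho_\ce(s,t)$ and $\rho_\ce(t,s+1)$. So $\Ds$ is the largest pseudo-distance on $\R/\Z$ such that $\Ds(a,b)\le\rho_\ce(a,b)$ whenever $a\le b<a+1$.

\begin{proposition}\label{prop:upper}
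We have $\bV\le\Ds$, and $\limsup_n D_n\le\Ds$ pointwise.
\end{proposition}

\begin{proof}
The path that goes vertically from $(a,\ce(a))$ to the height $\inf_{[a,b]}\ce$, then horizontally, then vertically to $(b,\ce(b))$ crosses no slit. The same holds with the supremum, so $\bV\le\rho_\ce$. Concatenating two paths at a point $(t,\ce(t))$ creates no crossing, because this point is not interior to a slit. Thus $\bV$ is a pseudo-distance, and $\bV\le\Ds$.

If $m$ and $M$ are the minimum and maximum of $W$ on $[i,i']$, then \eqref{eq:rule} gives $\langle i,m\rangle=\langle i',m\rangle$ and $\langle i,M+1\rangle=\langle i',M+1\rangle$. Therefore
\begin{equation}\label{eq:Dn}
D_n(a,b)\le\rho_{x_n}(a,b)+2n^{-1/\alpha}\le\rho_\ce(a,b)+o(1),
\end{equation}
uniformly in $a\le b$. So $\limsup_n D_n$ is also a pseudo-distance bounded by $\rho_\ce$.
\end{proof}

\subsection{A lower bound from height profiles}

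We shall retain from a path only its height, and the fact that it gets around the slits in order. We write $\Var\varphi$ for the total variation of $\varphi$. The interval $(y,z)$ is empty if $z\le y$.

\begin{definition}
Let $x$ be c\`adl\`ag and $a<b$. A \emph{profile} for $x$ on $[a,b]$ is a continuous function $\varphi:[0,1]\to\R$ with $\varphi(0)=x(a)$ and $\varphi(1)=x(b)$, for which there is a non-decreasing map $\theta:(a,b]\to[0,1]$ such that
\begin{equation}\label{eq:profile}
\varphi(\theta(u))\notin(x(u-),x(u))\qquad\text{for all }u\in(a,b].
\end{equation}
If $x$ has period $1$ and $0\le s<t<1$, we let $\bL_x(s,t)$ be the infimum of $\Var\varphi$ over all profiles on $[s,t]$ or on $[t,s+1]$.
\end{definition}

\begin{proposition}\label{prop:lower}
For $0\le s<t<1$ we have $\bL_\ce(s,t)\le\bV(s,t)$ and $\bL_\ce(s,t)\le\liminf_nD_n(s,t)$.
\end{proposition}

\begin{proof}
Let $x$ be c\`adl\`ag with period $1$. Take a path from $(s,x(s))$ to $(t,x(t))$ that crosses none of the slits made by the positive jumps of $x$, and lift it to the plane. After possibly reversing and translating it, we get a path $(\gamma,\varphi):[0,1]\to\R^2$ with $\gamma(0)=a$, $\gamma(1)\ge b$, $\varphi(0)=x(a)$ and $\varphi(1)=x(b)$, where $[a,b]$ is $[s,t]$ or $[t,s+1]$. For $u\in(a,b)$ put
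\[
d=\inf\{r:\gamma(r)>u\},\qquad g=\sup\{r<d:\gamma(r)<u\}.
\]
Then $\gamma=u$ on $[g,d]$. Since the path crosses no slit, some $\theta(u)\in[g,d]$ satisfies \eqref{eq:profile}. The map $\theta$ is increasing, because $\gamma(\theta(u))=u$ and $\gamma\le u$ up to time $\theta(u)$. Setting $\theta(b)=1$ shows that $\varphi$ is a profile. With $x=\ce$, this is the first claim.

A geodesic of $G_n$ gives a sequence of symbols $\langle i,j\rangle$ in which each move is an edge or an application of \eqref{eq:rule}. Join the corresponding points $(i+\frac12,j)$ by segments. The height variation of this path is the length of the geodesic, and the path meets the abscissa $i$ only at heights outside $(W_{i-1},W_i)$. Add horizontal pieces at its ends and change coordinates as in \eqref{eq:unif}. The previous paragraph then provides a profile $\varphi_n$ for $x_n$ with $\Var\varphi_n=D_n(s,t)$.

Reparametrize $\varphi_n$ at constant speed, so that it is $D_n(s,t)$-Lipschitz. Pass to a subsequence along which $D_n(s,t)$ tends to its lower limit $L$ and the interval $[a,b]$ is fixed. By the Arzel\`a--Ascoli and Helly theorems, we may also assume that $\varphi_n\to\varphi$ uniformly and $\theta_n\to\theta$ pointwise. Condition \eqref{eq:profile} is closed, so by \eqref{eq:unif} the $L$-Lipschitz function $\varphi$ is a profile for $\ce$.
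\end{proof}

\section{The equality $\bV=\Ds$}

Here is the inequality that closes the gap between the two bounds.

\begin{theorem}\label{thm:key}
Almost surely, $\Ds(s,t)\le\bL_\ce(s,t)$ for all $0\le s<t<1$.
\end{theorem}

Let us first deduce the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:conv} and~\ref{thm:VD}]
Theorem~\ref{thm:key} and Propositions~\ref{prop:upper} and~\ref{prop:lower} show that, almost surely, $\bV=\Ds$ and $D_n\to\Ds$ pointwise.

Given $\eta>0$, split $[0,1)$ into finitely many intervals $[a_i,a_{i+1})$ on which $\ce$ oscillates by at most $\eta$. Each $t$ is within $2\eta$ of some $a_i$ for $\Ds$, and by \eqref{eq:Dn} it is within $2\eta+o(1)$ of the same $a_i$ for $D_n$. Hence $D_n\to\Ds$ uniformly. This says that the correspondence matching $v_{i_n(t)}$ with the class of $t$ has distortion tending to $0$. The only vertex left out, the top one, is adjacent to some $v_i$. The Gromov--Hausdorff convergence follows.

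It remains to see that $\shred_\alpha$ is compact. If $t_k\downarrow t$, then $\Du(t_k,t)\to0$. If $t_k\uparrow t$ strictly, then $\Du(t_k,t')\to0$, where $t'$ is the first time in $[t,1]$ at which $\ce$ equals $\ce(t-)$. This time exists since $\ce$ has no negative jumps and $\ce(1)=0$. As every sequence has a monotone subsequence, we are done.
\end{proof}

We prove Theorem~\ref{thm:key} first for the process $X$. For a c\`adl\`ag function $x$, let $d_x(a,b)$ be the infimum of $\sum_i\rho_x(t_{i-1},t_i)$ over all subdivisions $a=t_0\le\dots\le t_k=b$.

\begin{proposition}\label{prop:X}
Almost surely, for all $0\le a<b$ and every profile $\varphi$ for $X$ on $[a,b]$, we have $d_X(a,b)\le\Var\varphi$.
\end{proposition}

The idea is to shadow $\varphi$ by moves in the two trees, losing at most $4\eps$ at each step. We then have to show that there are only $o(1/\eps)$ steps.

\subsection{Exploring along a word}

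Fix $\eps>0$ and a word $w=w_1w_2\cdots$ in the letters $\tth$ (high) and $\ttb$ (below). We define times $S_k\le T_k$ and heights $y_k$, starting from $S_0=T_0=0$ and $y_0=0$. For $k\ge1$ let
\[
S_k=\inf\{u>T_{k-1}:X_u>y_{k-1}+\eps\}.
\]
Say that step $k$ is \emph{blocked} if $X_{S_k-}\le y_{k-1}-\eps$. In that case the slit at $S_k$ covers $[y_{k-1}-\eps,y_{k-1}+\eps]$, and the letter $w_k$ selects one of its ends. Otherwise the letter is ignored:
\[
y_k=\begin{cases}
X_{S_k}&\text{if step $k$ is blocked and }w_k=\tth,\\
X_{S_k-}&\text{if step $k$ is blocked and }w_k=\ttb,\\
y_{k-1}&\text{if step $k$ is not blocked,}
\end{cases}
\qquad T_k=\inf\{u\ge S_k:X_u\le y_k\}.
\]
These are stopping times, and they are finite because $X$ oscillates. As $X$ has no negative jumps, $X_{T_k}=y_k$ and $X\ge y_k$ on $[S_k,T_k]$. Note that $S_k$, and whether step $k$ is blocked, depend only on the letters $w_1,\dots,w_{k-1}$.

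\begin{lemma}\label{lem:cost}
If $S_j\le t<S_{j+1}$, then
\[
d_X(0,t)\le\sum_{k=1}^j|y_k-y_{k-1}|+|X_t-y_j|+4\eps(j+1).
\]
\end{lemma}

\begin{proof}
Since $X\le y_{k-1}+\eps$ on $[T_{k-1},S_k)$, we have
\begin{equation}\label{eq:before}
\rho_X(T_{k-1},v)\le y_{k-1}-X_v+2\eps\qquad\text{for }T_{k-1}\le v<S_k .
\end{equation}
We claim that
\begin{equation}\label{eq:after}
d_X(T_{k-1},u)\le|y_k-y_{k-1}|+|X_u-y_k|+4\eps\qquad\text{for }S_k\le u\le T_k .
\end{equation}
If $y_k>y_{k-1}$, then $u=S_k=T_k$ and $y_k$ is the maximum of $X$ on $[T_{k-1},u]$, so $\rho_X(T_{k-1},u)\le y_k-y_{k-1}$. If $y_k\le y_{k-1}$, then $X_{S_k-}>y_k-\eps$, whether the step is blocked or not. For $v<S_k$ close enough to $S_k$ we therefore have $X\ge y_k-\eps$ on $[v,u]$, whence
\[
\rho_X(v,u)\le X_v+X_u-2y_k+2\eps .
\]
Adding \eqref{eq:before} gives \eqref{eq:after}.

Now sum \eqref{eq:after} over $k\le j$, taking $u=\min(T_k,t)$. If $t>T_j$, also add \eqref{eq:before} with $k=j+1$ and $v=t$.
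\end{proof}

\subsection{One estimate for all words}

Put $\xi_k=0$ if step $k$ is not blocked, and otherwise
\[
\xi_k=\eps^{-1}\min\{X_{S_k}-y_{k-1},\ y_{k-1}-X_{S_k-}\}.
\]
Whatever the letter $w_k$, we have $|y_k-y_{k-1}|\ge\eps\xi_k$. For a fixed word, the strong Markov property at the times $T_{k-1}$ shows that the $\xi_k$ are i.i.d. By scaling, their law is that of a variable $\xi$ which depends neither on $w$ nor on $\eps$.

\begin{lemma}\label{lem:mean}
We have $\E[\xi]=\infty$.
\end{lemma}

\begin{proof}
Take $\eps=1$ and $r\ge1$. Let $\sigma$ be the exit time of $X$ from $(-2r,1]$. Either $X_\sigma=-2r$ or $X_\sigma\ge1$. The martingale $X$ stopped at $\sigma$ is bounded below, so $\E[X_\sigma]\le0$ by Fatou's lemma. Hence $\P(X_\sigma=-2r)\ge1/(2r+1)$.

Let $c>0$ be the probability that $X$ first leaves $[-1,1]$ by a jump larger than $4$. By scaling, $c$ is also the probability that $X$, started from $-2r$, first leaves $[-3r,-r]$ by a jump larger than $4r$. If this happens after $X_\sigma=-2r$, then the jump occurs at time $S_1$, starts at or below $-r$, and ends above $r$. Thus $\P(\xi\ge r)\ge c/(2r+1)$, which is not integrable in $r$.
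\end{proof}

For a word $w$ of length $\ell$, let $\sw(w)$ be the number of \emph{switches}, that is, of indices $2\le k\le\ell$ with $w_k\ne w_{k-1}$.

\begin{lemma}\label{lem:union}
For every $M>0$ there are $C>0$ and $\kappa<1$ such that, for all $\eps>0$ and $\ell\ge1$,
\[
\P\big(\exists\, w\in\{\ttb,\tth\}^\ell:\ \xi_1+\dots+\xi_\ell+C\sw(w)\le M\ell\big)\le2\kappa^\ell .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mean}, $(1-\E[e^{-\lambda\xi}])/\lambda\to\infty$ as $\lambda\downarrow0$. So there is $\lambda>0$ with $q:=e^{\lambda M}\E[e^{-\lambda\xi}]<1$. Choose $C$ so large that $\kappa:=q(1+e^{-\lambda C})<1$. By Markov's inequality, a given word satisfies the condition with probability at most $q^\ell e^{-\lambda C\sw(w)}$. Finally, $\sum_we^{-\lambda C\sw(w)}=2(1+e^{-\lambda C})^{\ell-1}$.
\end{proof}

\subsection{Paths make few turns}

For $\varphi:[0,1]\to\R$, consider the sequences $r_0<\dots<r_p$ whose increments $\varphi(r_i)-\varphi(r_{i-1})$ all have absolute value at least $\eps$. Let $N_\varphi(\eps)$ be the largest possible number of sign changes in such a list of increments.

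\begin{lemma}\label{lem:turns}
If $\Var\varphi<\infty$, then $\eps N_\varphi(\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Given $\eta>0$, fix a finite subdivision $P$ of $[0,1]$ along which the variation of $\varphi$ is at least $\Var\varphi-\eta$. Take a sequence as above with $N$ sign changes, each located at a point $r_i$. At least $N/2$ of these indices $i$ have the same parity. The corresponding intervals $(r_{i-1},r_{i+1})$ are disjoint, so all but at most $\#P$ of them avoid $P$. Add to $P$ the endpoints of those that avoid it, which does not decrease the variation. Then add their points $r_i$, each of which increases it by at least $2\eps$. Hence $2\eps(N/2-\#P)\le\eta$, that is, $\eps N\le\eta+2\eps\,\#P$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:X}]
For integers $m,\ell\ge1$, apply Lemma~\ref{lem:union} with $M=m^2$ and $\eps=1/(m\ell)$, and write $C_m$ for the constant $C$. By the Borel--Cantelli lemma, the following holds almost surely. For every $m$, all large $\ell$ and every word $w$ of length $\ell$, the exploration at scale $\eps=1/(m\ell)$ satisfies
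\begin{equation}\label{eq:event}
\sum_{k=1}^\ell|y_k-y_{k-1}|+C_m\,\eps\sw(w)>m .
\end{equation}
We work on this event, which does not refer to any profile.

Let $\varphi$ be a profile on $[0,b]$ with finite variation, and let $\theta$ be as in \eqref{eq:profile}. Fix $m>\Var\varphi$, and let $\eps=1/(m\ell)$ with $\ell$ large. As long as $k\le\ell$ and $S_k\le b$, we choose letters $w_k$ and times $0=r_0\le r_1\le\cdots$ such that
\[
\varphi(r_k)=y_k\qquad\text{and}\qquad r_k\le\theta(S_k).
\]
The conventions are $w_0=\tth$ and $\theta(0)=0$, and the choice is made as follows.
\begin{itemize}
\item If step $k$ is not blocked, put $w_k=w_{k-1}$ and $r_k=r_{k-1}$.
\item If step $k$ is blocked, then $\varphi$ is inside the interval $(X_{S_k-},X_{S_k})$ at time $r_{k-1}$, and outside it at time $\theta(S_k)\ge r_{k-1}$. Let $r_k$ be its first exit time after $r_{k-1}$. Put $w_k=\tth$ if it exits at the top and $w_k=\ttb$ if it exits at the bottom.
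\end{itemize}
Let $j\le\ell$ be the number of letters produced. Since $\varphi$ visits $y_0,\dots,y_j,X_b$ in this order,
\begin{equation}\label{eq:shadow}
\sum_{k=1}^j|y_k-y_{k-1}|+|X_b-y_j|\le\Var\varphi .
\end{equation}
Moreover, $y_k-y_{k-1}$ is zero at a step that is not blocked. At a blocked step, it is at least $\eps$ if $w_k=\tth$ and at most $-\eps$ if $w_k=\ttb$. Switches occur only at blocked steps, and each of them, except possibly one at the first blocked step, is a sign change of these increments. Hence $\sw(w)\le N_\varphi(\eps)+1$.

If $j=\ell$, then \eqref{eq:event} and \eqref{eq:shadow} give
\[
m<\Var\varphi+C_m\,\eps\,(N_\varphi(\eps)+1).
\]
By Lemma~\ref{lem:turns}, this is false when $\ell$ is large. So $j<\ell$, which means that $S_j\le b<S_{j+1}$. Lemma~\ref{lem:cost} and \eqref{eq:shadow} now yield
\[
d_X(0,b)\le\Var\varphi+4\eps\ell=\Var\varphi+4/m .
\]
Letting $m\to\infty$ proves the proposition for $a=0$. By stationarity of increments, it holds almost surely for all rational $a$.

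For general $a$, take a rational $a'\in(a,b)$. A profile $\varphi$ on $[a,b]$, preceded by a monotone passage from $X_{a'}$ to $X_a$, is a profile on $[a',b]$. Thus
\[
d_X(a,b)\le\rho_X(a,a')+|X_{a'}-X_a|+\Var\varphi,
\]
and we let $a'\downarrow a$, using right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Call an interval $[a,b]$ \emph{good} for $x$ if $d_x(a,b)\le\Var\varphi$ for every profile $\varphi$ for $x$ on $[a,b]$. This property depends only on the increments of $x$ in $[a,b]$. By Proposition~\ref{prop:X} and (B), almost surely, for all rationals $q$ and $r\in(0,1)$, every subinterval of $[q,q+r]$ is good for $B$. So every interval of length less than $1$ is good for $B$. The same is then true of $\ce$, which by (B) is a translate of $B$ in time and space.

In particular, $[s,t]$ and $[t,s+1]$ are good for $\ce$ whenever $0\le s<t<1$. On these intervals $\Ds\le\rho_\ce$, so the triangle inequality bounds $\Ds(s,t)$ by both $d_\ce(s,t)$ and $d_\ce(t,s+1)$. Hence $\Ds(s,t)\le\bL_\ce(s,t)$.
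\end{proof}

\end{document}
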